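\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}{Fact}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Acal{\mathscr{A}}
\newcommand\Bcal{\mathscr{B}}
\newcommand\Ccal{\mathscr{C}}
\newcommand\Ucal{\mathscr{U}}
\newcommand\Zcal{\mathscr{Z}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\cont{\mathfrak{c}}
\newcommand\bas{\mathrm{bas}}
\newcommand\osc{\operatorname{osc}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\CH{\mathrm{CH}}
\newcommand\MA{\mathrm{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\rest{\restriction}
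\renewcommand\epsilon{\varepsilon}

\title[The number of L spaces]{The number of L spaces and a sharp bound
for the topological basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore constructed an L space in $\ZFC$ and deduced that a basis for the
uncountable regular spaces has at least $\aleph_2$ elements.
I will show in $\ZFC$ that there are $2^{\cont}+2^{\aleph_2}$ L spaces,
no two of which have a common uncountable subspace.
Every basis therefore has at least this cardinality.
If $\cont=\aleph_1$ or $\cont=2^{\aleph_1}$, then the bound rises to
$2^{2^{\aleph_1}}$, which is the largest conceivable value.
In general it cannot be raised: starting from an inaccessible cardinal,
I will force a basis of cardinality
$2^{\cont}=2^{\aleph_2}=\aleph_3<2^{2^{\aleph_1}}$.
In the same model there is no regular Lindel\"of Q-space, which answers a
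question of Balogh.
The method also shows that $\PFA$ bounds the weight of every
hereditarily Lindel\"of regular space by $\cont$.
\end{abstract}

\maketitle

\section{Introduction}

A basis theorem replaces a class of structures by a list of critical
members, one of which can be found inside any member of the class.
When there is no short list, one can still ask how long the shortest list is.
The answer measures how far the class is from being classifiable.

The class considered here is that of the uncountable topological
spaces.\footnote{Throughout, \emph{space} means regular Hausdorff space,
and $\cont=2^{\aleph_0}$.}
A \emph{basis} for it is a family of uncountable spaces such that every
uncountable space contains a homeomorphic copy of a member of the family.
Let $\bas$ denote the least cardinality of a basis.
The regular Hausdorff topologies on $\omega_1$ form a basis, so
$$\bas\leq 2^{2^{\aleph_1}}.$$
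It was once hoped that the Proper Forcing Axiom would give something
very much better.

\begin{conjecture}[Gruenhage; \cite{Gruenhage_problems}, see also
\cite{basis_problems}]
$\PFA$ implies that $\bas=3$.
\end{conjecture}

Gruenhage verified the corresponding statement for cometrizable spaces
\cite{cosmicity}.
The general case was refuted by Moore, using oscillations along
Todor\v{c}evi\'c's minimal walks \cite{partitioning_ordinals}.
Recall that an \emph{L space} is a space which is hereditarily Lindel\"of but
not separable.

\begin{thm}\cite{Moore}
There is an L space. Moreover $\bas\geq\aleph_2$.
\end{thm}

Peng and Wu later strengthened the first assertion.
They constructed L groups, including for each $n$ one whose $n$th power is
an L space \cite{PengWu}, and then L vector spaces and L fields
\cite{PengWu2}.
To my knowledge the second assertion has not been improved.
Moore derives it from an almost disjoint family of subsets of $\omega_1$, and
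this can never produce more than $2^{\aleph_1}$ spaces.
In fact all of these examples have weight $\aleph_1$, and there are only
$2^{\aleph_1}$ topologies on $\omega_1$ of that weight.

The main result of this paper strengthens both assertions.

\begin{thm}\label{main}
For every positive integer $n$ there is a family of
$2^{\cont}+2^{\aleph_2}$ zero-dimensional spaces of cardinality $\aleph_1$
such that:
\begin{enumerate}
\item the $n$th power of each member is an L space;
\item every continuous map from a subspace of one member into another member
has countable range.
\end{enumerate}
In particular $\bas\geq 2^{\cont}+2^{\aleph_2}\geq\aleph_3$.
\end{thm}

One would like to replace this cardinal by $2^{2^{\aleph_1}}$.
That is possible at both extremes of cardinal arithmetic.

\begin{thm}\label{extremes}
If $\cont=\aleph_1$ or $\cont=2^{\aleph_1}$, then there is a family as in
Theorem \ref{main} of cardinality $2^{2^{\aleph_1}}$, and hence
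$\bas=2^{2^{\aleph_1}}$.
\end{thm}

The hypothesis follows from each of $\PFA$, $\MA$, and
$2^{\aleph_1}=\aleph_2$.
Thus in the setting of Gruenhage's conjecture, no basis is smaller than the
trivial one.
The hypothesis cannot be removed, however, and the bound in Theorem
\ref{main} is sharp.

\begin{thm}\label{model}
If $\ZFC$ is consistent with the existence of an inaccessible cardinal, then
it is consistent with the conjunction of the following statements:
\begin{enumerate}
\item $\cont=\aleph_2$ and $2^{\aleph_1}=2^{\aleph_2}=\aleph_3$.
\item Every hereditarily Lindel\"of space of cardinality $\aleph_1$ has
weight at most $\cont$.
\item $\bas=\aleph_3$. Thus $\bas=2^{\cont}+2^{\aleph_2}<2^{2^{\aleph_1}}$.
\end{enumerate}
\end{thm}

What lies behind these results is the question of how large the weight of an
L space can be.
Hajnal and Juh\'asz forced an L space of weight greater than $\cont$
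\cite{HJ_weight}, and Juh\'asz and Shelah did so with $\cont$ arbitrarily large
\cite{JuhaszShelah}.
Recently Dow and Juh\'asz proved it consistent, relative to a large cardinal,
that every hereditarily Lindel\"of space has weight at most $\cont$
\cite{DowJuhasz}.
Their argument uses $2^{<\cont}=\cont$, which by Theorem \ref{extremes}
is incompatible with $\bas<2^{2^{\aleph_1}}$.
The proofs below give the following.

\begin{thm}\label{weight}
\mbox{}
\begin{enumerate}
\item There is an L space all of whose uncountable subspaces have weight
$\cont$.
\item $\CH$ implies that there is an L space all of whose uncountable subspaces
have weight $2^{\cont}$.
\item $\PFA$ implies that every hereditarily Lindel\"of space has weight at
most $\cont$.
\end{enumerate}
\end{thm}

A \emph{Q-space} is a space which is not $\sigma$-discrete and in which every
subset is a $G_\delta$.
Balogh asked whether $\ZFC$ proves that there is a Lindel\"of Q-space; see
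\cite[Problem 4.1]{IvanyosSzekely} and \cite{MemarpanahiSzeptycki}.

\begin{cor}\label{Qspace}
In the model of Theorem \ref{model} there is no Lindel\"of Q-space.
\end{cor}

The lower bounds all come from one combinatorial object, which I call a
recurrent system.
The upper bounds all come from the following theorem, in which a set $S$
is said to \emph{split} a two-element set $e$ if $|S\cap e|=1$.

\begin{thm}\label{pairs_intro}
For every cardinal $\mu>\cont$ there is a proper forcing which adds an
uncountable set $E\subseteq[\mu]^2$ such that each subset of $\mu$ in the
ground model splits only finitely many elements of $E$.
\end{thm}

Section \ref{background} collects the results which will be quoted in the
constructions.
Recurrent systems are defined and built in $\ZFC$ in Section \ref{zfc_section},
and larger ones are built from $\CH$ in Section \ref{ch_section}.
They are turned into L spaces in Section \ref{space_section}, where Theorems
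\ref{main} and \ref{extremes} are proved.
Section \ref{forcing_section} proves Theorem \ref{pairs_intro} and completes
the proof of Theorem \ref{weight}.
The forcing is iterated in Section \ref{model_section} to obtain Theorem
\ref{model} and Corollary \ref{Qspace}.
No knowledge of minimal walks is needed.
The last two sections assume familiarity with proper forcing as in
\cite{Shelah}.

A finite set $a$ of ordinals is listed increasingly as $a(0),a(1),\ldots$,
and $a<b$ means that all of $a$ lies below all of $b$.
I write $2^\omega$ and $2^{\omega_1}$ for sets of functions, as opposed to
cardinals, and $\Tbb$ for $\Rbb/\Zbb$.
In a forcing, $q\leq p$ means that $q$ is the stronger condition.

\section{Oscillations and other background}
\label{background}

Only one property of Moore's oscillation function is used.

\begin{fact}\cite[Theorem 4.3]{Moore}\label{osc_fact}
There is a function $\osc:[\omega_1]^2\to\omega$ with the following property.
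If $\Acal\subseteq[\omega_1]^k$ and $\Bcal\subseteq[\omega_1]^l$ are
uncountable families, each consisting of pairwise disjoint sets, and
$m^*<\omega$, then there are $a\in\Acal$ and $b_m\in\Bcal$ $(m<m^*)$ such that
$a<b_m$ and
$$\osc\big(a(i),b_m(j)\big)=\osc\big(a(i),b_0(j)\big)+m$$
for all $m<m^*$, $i<k$, and $j<l$.\footnote{The numbering is that of the
journal version. In the preprint version, see the first two conclusions of
Lemma 4.1.}
\end{fact}

The next three facts are classical.

\begin{fact}[Kronecker]\label{Kronecker}
If the reals $1,\theta_0,\ldots,\theta_{k-1}$ are linearly independent over the
rationals, then $\{(m\theta_0,\ldots,m\theta_{k-1}):m<\omega\}$ is dense in
$\Tbb^k$.
\end{fact}

\begin{fact}[de Bruijn, Erd\H{o}s]\label{dBE}
A graph whose chromatic number is infinite has finite subgraphs of arbitrarily
large chromatic number.
\end{fact}

\begin{fact}[L\'az\'ar]\label{free}
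If $E$ is uncountable and $\phi(e)$ is a finite subset of $E$ for each $e\in E$,
then there is an uncountable $E'\subseteq E$ such that $d\notin\phi(e)$ for all
distinct $d,e\in E'$.
\end{fact}

Countable elementary submodels will be used in the usual way.

\begin{fact}\label{submodels}
Let $\theta\geq\aleph_2$ be regular, let $M\prec H(\theta)$ be countable, and
put $\delta=M\cap\omega_1$.
\begin{enumerate}
\item Every countable element of $M$ is a subset of $M$.
\item If $Z\in M$ is a subset of $\omega_1$ and $Z\not\subseteq\delta$, then
$Z\cap\delta$ is infinite.
\item Distinct elements of $2^{\omega_1}\cap M$ have distinct restrictions to
$\delta$.
\end{enumerate}
\end{fact}

A sequence of points $y_\xi$ $(\xi<\omega_1)$ is \emph{right separated} if each
$y_\xi$ has a neighborhood which contains no $y_\eta$ with $\eta>\xi$.
A space is hereditarily Lindel\"of iff it contains no such sequence.
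Recall also that Lindel\"of spaces are completely regular and that separable
spaces have weight at most $\cont$.

\begin{fact}\label{separated}
If $X$ is a completely regular space of weight greater than $\cont$, then there
are a rational $\epsilon>0$ and continuous functions $f_\zeta:X\to[0,1]$
$(\zeta<\cont^+)$ such that $\|f_\zeta-f_{\zeta'}\|_\infty>\epsilon$ whenever
$\zeta\neq\zeta'$.
\end{fact}

\begin{proof}
Take a maximal family of continuous functions $X\to[0,1]$ whose mutual
distances exceed $1/3$.
Every continuous function $X\to[0,1]$ is within $1/3$ of a member of the family.
By complete regularity, the sets $\{x:f(x)>1/2\}$ for $f$ in the family form a
base for $X$.
So the family has more than $\cont$ members.
\end{proof}

\section{Recurrent systems from oscillations}
\label{zfc_section}

In Moore's space each countable ordinal contributes a single coordinate.
Here each will contribute a large block of coordinates, indexed by a set
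$\Gamma$.

\begin{defn}
A \emph{$\Gamma$-system} is a sequence $\langle c_\beta:\beta<\omega_1\rangle$
with $c_\beta:\beta\times\Gamma\to2$.
It is \emph{$n$-recurrent} if the following holds.
Suppose that for each $\xi<\omega_1$ we are given
\begin{enumerate}
\item distinct countable ordinals $\beta^j_\xi\geq\xi$ $(j<n)$, and
\item finite partial functions $s^j_\xi$ $(j<n)$ from $\omega_1\times\Gamma$ to
$2$ such that $s^j_\xi\rest(\xi\times\Gamma)\subseteq c_{\beta^j_\xi}$.
\end{enumerate}
Then there are $\xi<\eta$ such that $s^j_\xi\subseteq c_{\beta^j_\eta}$ for
every $j<n$.
\end{defn}

Since some of the $s^j_\xi$ may be empty, an $n$-recurrent system is also
$m$-recurrent for $1\leq m\leq n$.
The goal of this section is the following theorem.

\begin{thm}\label{zfc_system}
For every $n\geq1$ there is an $n$-recurrent $2^\omega$-system.
\end{thm}

The first step is a coloring which is constant along the rows of a rectangle.
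The use of independent rotations of the circle is due to Moore \cite{Moore}.
Colorings which control $n$ columns at once were obtained in this way by Peng
and Wu \cite{PengWu}, and Lemma \ref{d_lem} should be regarded as a variant of
their results.
I include a proof in the form needed here.

\begin{lem}\label{R_lem}
For every $n\geq1$ there are $R\subseteq\Tbb$ and a positive integer $p$ such
that, for all $t_j\in\Tbb$ $(j<n)$, there are arcs $I$ and $I'$ of length $1/p$
with $I+t_j\subseteq R$ and $(I'+t_j)\cap R=\emptyset$ for all $j<n$.
\end{lem}

\begin{proof}
Put $l=2n$ and choose $D\subseteq\Zbb/p\Zbb$ uniformly at random.
An $l$-element set $F\subseteq\Zbb/p\Zbb$ meets $F+m$ for at most $l^2$ values
of $m$, so it has at least $p/l^2$ pairwise disjoint translates.
The probability that no translate of $F$ is contained in $D$, or that none is
disjoint from $D$, is therefore at most $2(1-2^{-l})^{p/l^2}$.
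There are at most $p^l$ sets $F$.
Hence for large $p$ there is a $D$ such that every set with at most $l$ elements
has both a translate inside $D$ and a translate disjoint from $D$.

Let $I_i=[i/p,(i+1)/p)$ and $R=\bigcup_{i\in D}I_i$.
Given $t_j\in I_{i_j}$, let $F$ consist of all $i_j$ and $i_j+1$.
Since $I_m+t_j\subseteq I_{m+i_j}\cup I_{m+i_j+1}$, we may take $I=I_m$ and
$I'=I_{m'}$, where $F+m\subseteq D$ and $(F+m')\cap D=\emptyset$.
\end{proof}

\begin{lem}\label{d_lem}
For every $n\geq1$ there is a $d:[\omega_1]^2\to\omega$ with the following
property.
If $\Acal\subseteq[\omega_1]^k$ and $\Bcal\subseteq[\omega_1]^n$ are uncountable
families, each consisting of pairwise disjoint sets, and $\chi:k\to\omega$, then
there are $a\in\Acal$ and $b\in\Bcal$ such that $a<b$ and
$d(a(i),b(j))=\chi(i)$ for all $i<k$ and $j<n$.
\end{lem}

\begin{proof}
Let $R$ and $p$ be as in Lemma \ref{R_lem}.
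Fix reals $\theta_{\alpha,q}$ $(\alpha<\omega_1,\ q<\omega)$ which, together
with $1$, are linearly independent over the rationals.
For $\alpha<\beta$, let $d(\alpha,\beta)$ be the least $q$ such that
$$\osc(\alpha,\beta)\,\theta_{\alpha,q}\in R \pmod 1,$$
and let it be $0$ if there is no such $q$.

Given $\Acal$, $\Bcal$, and $\chi$, put $K=\{(i,q):i<k,\ q\leq\chi(i)\}$.
By Fact \ref{Kronecker} and compactness, for each $a\in\Acal$ there is an $m^*$
such that every product of arcs of length $1/p$ in $\Tbb^K$ contains
$\langle m\theta_{a(i),q}:(i,q)\in K\rangle$ for some $m<m^*$.
After shrinking $\Acal$, one $m^*$ works for every $a$.
Let $a$ and $b_m$ $(m<m^*)$ be given by Fact \ref{osc_fact}.

For $(i,q)\in K$, apply Lemma \ref{R_lem} to the points
$t_j=\osc(a(i),b_0(j))\,\theta_{a(i),q}$.
This gives an arc $I_{i,q}$ whose translates by the $t_j$ are all inside $R$ if
$q=\chi(i)$, and are all disjoint from $R$ if $q<\chi(i)$.
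Choose $m<m^*$ with $m\theta_{a(i),q}\in I_{i,q}$ for every $(i,q)\in K$.
Then $\osc(a(i),b_m(j))\,\theta_{a(i),q}$ is in $I_{i,q}+t_j$, and so
$d(a(i),b_m(j))=\chi(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc_system}]
Let $d$ be as in Lemma \ref{d_lem}.
Fix distinct $z_\beta\in2^\omega$ $(\beta<\omega_1)$ and a list $w_q$
$(q<\omega)$ of all continuous maps $2^\omega\times2^\omega\to2$.
For $\alpha<\beta$ and $g\in2^\omega$ put
$$c_\beta(\alpha,g)=w_{d(\alpha,\beta)}(g,z_\beta).$$

Let $\beta^j_\xi$ and $s^j_\xi$ be as in the definition of recurrence.
Put $b_\xi=\{\beta^j_\xi:j<n\}$.
Let $A_\xi$ consist of the elements of $b_\xi$ and of all $\alpha$ such that
some $s^j_\xi(\alpha,g)$ is defined, and put $a_\xi=A_\xi\setminus\xi$.
By the pressing down lemma there are an uncountable $\Xi\subseteq\omega_1$ and a
finite $a^*$ such that $A_\xi\cap\xi=a^*$ and $A_\xi\subseteq\eta$ whenever
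$\xi<\eta$ are in $\Xi$.

Any function from a finite subset of $2^\omega\times2^\omega$ into $2$ extends
to some $w_q$.
As the $z_{\beta^j_\xi}$ $(j<n)$ are distinct, we can choose $\chi_\xi(i)$ for
each $i<|a_\xi|$ so that
$$w_{\chi_\xi(i)}\big(g,z_{\beta^j_\xi}\big)=s^j_\xi\big(a_\xi(i),g\big)$$
for all $j$ and $g$ for which the right side is defined.
Choose $l_\xi<\omega$ so that $w_q(g,z)$ depends only on $g$ and $z\rest l_\xi$
whenever $q$ is a value of $\chi_\xi$ or is $d(\alpha,\beta^j_\xi)$ for some
$\alpha\in a^*$ and $j<n$.
Shrink $\Xi$ so that $|a_\xi|$, $\chi_\xi=\chi$, $l_\xi$,
$z_{\beta^j_\xi}\rest l_\xi$, and $d(\alpha,\beta^j_\xi)$ (for $\alpha\in a^*$
and $j<n$) are all independent of $\xi\in\Xi$.

Lemma \ref{d_lem} provides $\xi,\eta\in\Xi$ such that $a_\xi<b_\eta$ and
$d(a_\xi(i),\beta^j_\eta)=\chi(i)$ for all $i$ and $j$.
Since $b_\xi\subseteq a_\xi$, we have $\xi<\eta$.
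Suppose that $s^j_\xi(\alpha,g)$ is defined, and put $q=d(\alpha,\beta^j_\eta)$.
Either $\alpha=a_\xi(i)$ and $q=\chi(i)$, or else $\alpha\in a^*$ and
$q=d(\alpha,\beta^j_\xi)$.
In both cases
$$s^j_\xi(\alpha,g)=w_q\big(g,z_{\beta^j_\xi}\big)
=w_q\big(g,z_{\beta^j_\eta}\big)=c_{\beta^j_\eta}(\alpha,g);$$
in the second case, the first equality is hypothesis (2) of the definition.
\end{proof}

\section{A larger system from the Continuum Hypothesis}
\label{ch_section}

The construction in this section is a diagonalization in the tradition of
Hajnal and Juh\'asz \cite{HJ_CH}.
There will be $2^{\aleph_1}$ coordinates and only $\aleph_1$ steps, so the
coordinates cannot be treated one at a time.
Instead they are the branches of a binary tree, and each $c_\beta$ is made
constant on countably many cones.\footnote{Branches of a tree of height
$\omega_1$ also account for the size of Fedorchuk's hereditarily separable
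compactum, which is built from $\diamondsuit$ \cite{Fedorchuk}.}

\begin{thm}\label{ch_system}
$(\CH)$ There is a $2^{\omega_1}$-system which is $n$-recurrent for every
$n\geq1$.
\end{thm}

\begin{proof}
A \emph{label} is a triple $(\alpha,t,\epsilon)$ with $\alpha<\omega_1$,
$t\in2^{<\omega_1}$, and $\epsilon<2$.
Two labels \emph{conflict} if they are $(\alpha,t,0)$ and $(\alpha,t',1)$ with
$t$ and $t'$ comparable.
A set of labels is \emph{consistent} if no two of its elements conflict.
Call $\langle r_\xi:\xi\in A\rangle$ a \emph{task} if $A\subseteq\omega_1$ is
countable and each $r_\xi$ is a finite consistent set of labels.

By $\CH$ we can list $H(\aleph_1)$ as $h_\zeta$ $(\zeta<\omega_1)$.
Countable consistent sets $\ell_\beta$ are now defined by recursion on
$\beta<\omega_1$.
Choose a countable $N_\beta\prec H(\aleph_2)$ which contains $h_\zeta$ for
$\zeta\leq\beta$ and $\ell_\gamma$ for $\gamma<\beta$.
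List the tasks in $N_\beta$ in type $\omega$, each appearing infinitely often,
and put $p_0=\emptyset$.
If the $m$th task is $\langle r_\xi:\xi\in A\rangle$, look for a $\xi\in A$
which has not yet been used for this task and for which $p_m\cup r_\xi$ is
consistent.
If there is one, use it and put $p_{m+1}=p_m\cup r_\xi$.
Otherwise put $p_{m+1}=p_m$.
The set $\ell_\beta=\bigcup_m p_m$ has the following property.
\begin{itemize}
\item[$(*)$] Let $\langle r_\xi:\xi\in A\rangle$ be a task in $N_\beta$.
Suppose that for every finite $p\subseteq\ell_\beta$ there are infinitely many
$\xi\in A$ with $p\cup r_\xi$ consistent.
Then $r_\xi\subseteq\ell_\beta$ for infinitely many $\xi\in A$.
\end{itemize}
For $\alpha<\beta$ and $g\in2^{\omega_1}$, put $c_\beta(\alpha,g)=1$ iff
$(\alpha,t,1)\in\ell_\beta$ for some $t\subseteq g$.
By consistency, $c_\beta(\alpha,g)=\epsilon$ whenever $\alpha<\beta$,
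$(\alpha,t,\epsilon)\in\ell_\beta$, and $t\subseteq g$.

Let $\beta^j_\xi$ and $s^j_\xi$ be as in the definition of $n$-recurrence.
By the $\Delta$-system lemma there is an uncountable $\Xi$ such that, for each
$j<n$ and $\xi\in\Xi$,
$$s^j_\xi=s^j\cup\hat s^j_\xi,$$
where $s^j$ does not depend on $\xi$ and the domains of the $\hat s^j_\xi$
$(\xi\in\Xi)$ are pairwise disjoint.
Let $M\prec H(\aleph_2)$ be countable and contain $\Xi$, each $s^j$, and
$\langle\hat s^j_\xi:\xi\in\Xi,\ j<n\rangle$.
Put $\delta=M\cap\omega_1$, and for $\xi\in\Xi\cap\delta$ put
$$r^j_\xi=\{(\alpha,g\rest\delta,\epsilon):\hat s^j_\xi(\alpha,g)=\epsilon\}.$$
Every $\alpha$ and $g$ which occur here are in $M$, so $r^j_\xi$ is consistent
by Fact \ref{submodels}(3).

Fix $\eta\in\Xi\setminus\delta$ so large that $\{h_\zeta:\zeta\leq\eta\}$
contains each task $\langle r^j_\xi:\xi\in\Xi\cap\delta\rangle$ and each set
$Z\cap\delta$ with $Z\in M$.
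Write $\beta^j$ for $\beta^j_\eta$, and renumber so that
$\beta^0<\cdots<\beta^{n-1}$.
The family
$$\Zcal=\{Z\cap\delta:Z\in M\text{ and }\eta\in Z\subseteq\Xi\}$$
is closed under finite intersections.
Its members are infinite by Fact \ref{submodels}(2).

\begin{claim}\label{ch_claim}
If $j<n$ and $p\subseteq\ell_{\beta^j}$ is finite, then there is a $Y\in\Zcal$
such that $p\cup r^j_\xi$ is consistent for all but finitely many $\xi\in Y$.
\end{claim}

\begin{proof}
Let $Z$ be the set of $\xi\in\Xi$ for which there are no
$(\alpha,t,\epsilon)\in p\cap M$ and $g\supseteq t$ with
$\hat s^j_\xi(\alpha,g)=1-\epsilon$.
Then $Z\in M$.
Also $\eta\in Z$.
Indeed, if $(\alpha,t,\epsilon)\in p\cap M$ and $g\supseteq t$, then
$\alpha<\delta\leq\eta$, so $\hat s^j_\eta(\alpha,g)$, if defined, equals
$c_{\beta^j}(\alpha,g)=\epsilon$.
Put $Y=Z\cap\delta$.

Suppose that $\xi\in Y$ and that $(\alpha,t,\epsilon)\in p$ conflicts with an
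element of $r^j_\xi$.
Then there is a $g\in M$ such that $\hat s^j_\xi(\alpha,g)=1-\epsilon$ and $t$
is comparable with $g\rest\delta$.
If $t$ had length less than $\delta$, then it would be an initial segment of $g$
lying in $M$.
The label $(\alpha,t,\epsilon)$ would then be in $M$, contrary to $\xi\in Z$.
Hence $g\rest\delta\subseteq t$.
It follows that the label determines $g\in M$, and the pair $(\alpha,g)$
determines $\xi$.
So at most $|p|$ elements of $Y$ are exceptional.
\end{proof}

Put $A_0=\Xi\cap\delta$ and
$A_{j+1}=\{\xi\in A_j:r^j_\xi\subseteq\ell_{\beta^j}\}$.
I claim that each $A_j$ has infinite intersection with each member of $\Zcal$.
This is clear for $j=0$.
Assume it for some $j<n$ and let $Y\in\Zcal$.
Since $\ell_{\beta^i}\in N_{\beta^j}$ for $i<j$, and by the choice of $\eta$,
the task $\langle r^j_\xi:\xi\in A_j\cap Y\rangle$ is in $N_{\beta^j}$.
It satisfies the hypothesis of $(*)$ by Claim \ref{ch_claim}, because
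$A_j\cap Y\cap Y'$ is infinite for every $Y'\in\Zcal$.
Therefore $A_{j+1}\cap Y$ is infinite.

Now take any $\xi\in A_n$, so that $\xi<\eta$.
For each $j<n$, the inclusion $r^j_\xi\subseteq\ell_{\beta^j}$ gives
$\hat s^j_\xi\subseteq c_{\beta^j}$.
The domain of $s^j$ is contained in $\delta\times2^{\omega_1}$ and
$s^j\subseteq s^j_\eta$, so $s^j\subseteq c_{\beta^j}$ as well.
Thus $s^j_\xi\subseteq c_{\beta^j_\eta}$ for all $j<n$.
\end{proof}

\section{Many L spaces and a lower bound for the size of a basis}
\label{space_section}

Fix $n\geq2$, an uncountable set $\Gamma$, and an $n$-recurrent $\Gamma$-system
$\langle c_\beta:\beta<\omega_1\rangle$.
The system describes the point with index $\beta$ on the blocks below $\beta$.
Recurrence holds whatever is placed on the block $\beta$ itself, and this
freedom is the source of the large family.

\begin{defn}
Let $\Ucal$ be the set of all $u:\Gamma\to2$ which are neither identically $0$
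nor of the form $c_\beta(\alpha,\cdot)$.
For $u\in\Ucal$ and $\beta<\omega_1$, define
$x^u_\beta\in2^{\omega_1\times\Gamma}$ by
$$x^u_\beta(\alpha,g)=
\begin{cases}
c_\beta(\alpha,g)&\text{if }\alpha<\beta,\\
u(g)&\text{if }\alpha=\beta,\\
0&\text{if }\alpha>\beta.
\end{cases}$$
Give $X_u=\{x^u_\beta:\beta<\omega_1\}$ the topology inherited from the product
$2^{\omega_1\times\Gamma}$.
\end{defn}

At most $\aleph_1$ functions were excluded, so $|\Ucal|=2^{|\Gamma|}$.
The exclusion ensures that for $u,v\in\Ucal$,
\begin{equation}\label{signature}
x^u_\beta(\gamma,\cdot)=v\quad\text{iff}\quad\gamma=\beta\text{ and }u=v.
\end{equation}
In particular the $X_u$ are pairwise disjoint and have cardinality $\aleph_1$.

\begin{thm}\label{L_thm}
For every $u\in\Ucal$ and $1\leq k\leq n$, the power $X_u^k$ is an L space.
\end{thm}

\begin{proof}
Choose $g$ with $u(g)=1$.
Then $\{x:x(\alpha,g)=1\}$ is a neighborhood of $x^u_\alpha$ which omits
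$x^u_\beta$ for all $\beta<\alpha$.
So $X_u$ is not separable, and neither are its powers.

Suppose that $y_\xi$ $(\xi<\omega_1)$ is a right separated sequence in $X_u^k$,
as witnessed by neighborhoods $U_\xi$.
Pass to a subsequence on which each coordinate is either constant or
one-to-one, and on which any two coordinates are either always equal or always
distinct.
Discard the constant coordinates and the repetitions, and write the remaining
ones as $x^u_{\beta^j_\xi}$ $(j<m)$, where $1\leq m\leq k$.
Passing to a further subsequence, we may assume that $\beta^j_\xi\geq\xi$.
There are finite $s^j_\xi\subseteq x^u_{\beta^j_\xi}$ such that $y_\eta\in U_\xi$
whenever $s^j_\xi\subseteq x^u_{\beta^j_\eta}$ for all $j<m$.
By $m$-recurrence this happens for some $\xi<\eta$, a contradiction.
\end{proof}

The next theorem corresponds to the rigidity theorem of \cite{Moore}.
It includes the case $u=v$.

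\begin{thm}\label{rigid}
Let $u,v\in\Ucal$, let $Y\subseteq X_u$, and let $f:Y\to X_v$ be continuous.
Then $\{f(y):y\in Y,\ f(y)\neq y\}$ is countable.
In particular, if $u\neq v$ then $f$ has countable range.
\end{thm}

\begin{proof}
Suppose not.
Then for each $\xi<\omega_1$ there are $\beta_\xi,\gamma_\xi\geq\xi$ with
$$f\big(x^u_{\beta_\xi}\big)=x^v_{\gamma_\xi}\neq x^u_{\beta_\xi}.$$
Passing to a subsequence, we may assume that $\beta_\xi=\gamma_\xi$ holds either
always or never.
By (\ref{signature}) there is a $g_\xi\in\Gamma$ such that
$x^u_{\beta_\xi}(\gamma_\xi,g_\xi)\neq v(g_\xi)$.
On the other hand, $f(x^u_{\beta_\xi})$ takes the value $v(g_\xi)$ at
$(\gamma_\xi,g_\xi)$.
By continuity there is a finite $s_\xi\subseteq x^u_{\beta_\xi}$ such that
\begin{equation}\label{continuity}
s_\xi\subseteq y\in Y\quad\text{implies}\quad
f(y)(\gamma_\xi,g_\xi)=v(g_\xi).
\end{equation}
We may assume that $(\gamma_\xi,g_\xi)$ is in the domain of $s_\xi$.
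Let $t_\xi$ be the restriction of $s_\xi$ to this one point, where its value is
$1-v(g_\xi)$.

There are $\xi<\eta$ such that $s_\xi\subseteq c_{\beta_\eta}$ and
$t_\xi\subseteq c_{\gamma_\eta}$.
If $\beta_\xi=\gamma_\xi$ always, this follows from $1$-recurrence, since
$t_\xi\subseteq s_\xi$.
Otherwise it follows from $2$-recurrence, since the domain of $t_\xi$ is
disjoint from $\xi\times\Gamma$.
Now $y=x^u_{\beta_\eta}$ extends $s_\xi$, while $f(y)=x^v_{\gamma_\eta}$ extends
$t_\xi$.
This contradicts (\ref{continuity}).
\end{proof}

\begin{cor}\label{weight_cor}
Every uncountable subspace $Y$ of $X_u$ has weight $|\Gamma|$.
\end{cor}

\begin{proof}
Clearly the weight is at most $|\Gamma|$.
If it were smaller, then there would be a $\Gamma_0\subseteq\Gamma$ with
$|\Gamma_0|<|\Gamma|$ such that the coordinates in $\omega_1\times\Gamma_0$
generate the topology of $Y$.
There are $2^{|\Gamma|}$ functions which agree with $u$ on $\Gamma_0$, so one of
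them is some $v\in\Ucal\setminus\{u\}$.
The map $x^v_\beta\mapsto x^u_\beta$, defined when $x^u_\beta\in Y$, is then
continuous and has uncountable range.
This contradicts Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{extremes}, and of Theorem
\ref{weight}(1) and (2)]
Theorem \ref{zfc_system}, together with Theorems \ref{L_thm} and \ref{rigid},
gives a family of $2^{\cont}$ spaces with the two properties in Theorem
\ref{main}.
This proves Theorem \ref{main} when $\cont\geq\aleph_2$, and Theorem
\ref{extremes} when $\cont=2^{\aleph_1}$.
If $\cont=\aleph_1$, then Theorem \ref{ch_system} gives instead a family of
$2^{2^{\aleph_1}}\geq2^{\aleph_2}\geq 2^{\cont}$ spaces, which settles the
remaining cases.
No uncountable space embeds into two members of such a family, so a basis is at
least as large as the family.
The statements about weight follow from Corollary \ref{weight_cor}.
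\end{proof}

\begin{remark}
Under $\CH$ all finite powers of the spaces $X_u$ are L spaces.
This cannot be achieved in $\ZFC$, since $\MA_{\aleph_1}$ rules out such spaces
by a theorem of Kunen \cite{Kunen}.
\end{remark}

\section{Adding pairs which are rarely split}
\label{forcing_section}

Fix a cardinal $\mu>\cont$ and put $H=H(\mu^+)$.
In this section a \emph{pair} is an element of $[\mu]^2$ and a \emph{model} is a
countable elementary submodel of $(H,\in)$.
A pair is \emph{$N$-unsplit} if it is not split by any subset of $\mu$ which
belongs to the model $N$.
Such a pair is disjoint from $N$, because $N$ is closed under singletons.
Since $\mu>\cont$, for any countably many subsets of $\mu$ there is a pair which
none of them splits.

The forcing uses Todor\v{c}evi\'c's method of models as side conditions
\cite{partition_problems}.
Its side conditions are a version of his matrices of isomorphic models
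\cite{directed_sets}, which is what will allow it to be iterated without adding
too many reals.

Call models $N$ and $N'$ \emph{twins} if they are isomorphic and
$N\cap\mu=N'\cap\mu$.
The isomorphism is unique and is denoted $\Psi_{N,N'}$.
It fixes $\mu$, which is the largest cardinal of $H$.
Hence it fixes every element of $N\cap\mu$ and every pair in $N$.
If $S\in N$ is a subset of $\mu$, then $S$ and $\Psi_{N,N'}(S)$ split the same
pairs in $N$.
If $K\in N$ is a model, then $K\prec N$ and $\Psi_{N,N'}(K)$ is the pointwise
image of $K$.
So $\Psi_{N,N'}(K)$ is a model and a twin of $K$.

\begin{defn}
A \emph{chain} over a finite set $E$ of pairs is a function $P$ with domain $E$
such that:
\begin{enumerate}
\item for each $e\in E$, $P(e)$ is a model and $e$ is $P(e)$-unsplit;
\item $E$ can be listed as $e_0,\ldots,e_{k-1}$ so that $e_i$ and $P(e_i)$ are
in $P(e_{i'})$ whenever $i<i'$.
\end{enumerate}
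\end{defn}

Observe that $E\cap P(e_i)=\{e_0,\ldots,e_{i-1}\}$, and that all the other
elements of $E$ are $P(e_i)$-unsplit.
In particular the listing is determined by the sets $P(e)\cap\mu$.

\begin{defn}
The conditions of $\Qbb(\mu)$ are the triples $p=(E_p,\Ccal_p,F_p)$ such that:
\begin{enumerate}
\item $E_p$ is a finite set of pairs;
\item $\Ccal_p$ is a nonempty finite set of chains over $E_p$, and $P(e)$ and
$P'(e)$ are twins whenever $P,P'\in\Ccal_p$ and $e\in E_p$;
\item $F_p$ is a finite set of subsets of $\mu$.
\end{enumerate}
Put $q\leq p$ if $E_p\subseteq E_q$, $F_p\subseteq F_q$, each element of
$\Ccal_p$ is a restriction of an element of $\Ccal_q$, and no element of $F_p$
splits an element of $E_q\setminus E_p$.
\end{defn}

Note that $\Qbb(\mu)\subseteq H$.
If $N$ and $N'$ are twins, then $\Psi_{N,N'}$ carries a chain in $N$ to a chain
over the same set of pairs.
It also carries conditions in $N$ to conditions, and it preserves their order.

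There is one basic way of extending a condition.
Suppose that $p\in N$, that $N'$ is a twin of $N$ (possibly $N$ itself), and
write $\Psi=\Psi_{N,N'}$.
Choose a pair $e$ which is both $N$-unsplit and $N'$-unsplit.
Let $p\oplus(N,N')$ be the condition whose set of pairs is $E_p\cup\{e\}$, whose
chains are
$$P\cup\{(e,N)\}\quad\text{and}\quad\Psi(P)\cup\{(e,N')\}\qquad(P\in\Ccal_p),$$
and whose third coordinate is $F_p\cup\Psi(F_p)$.
It extends both $p$ and $\Psi(p)$.

The next lemma is the reason for working with pairs.
The sets in $F$ are not required to belong to any of the models.

\begin{lem}\label{reflect}
Let $P$ be a chain whose domain is listed as $e_0,\ldots,e_{k-1}$, and put
$N=P(e_0)$.
Suppose that $T\in N$ is a set of $k$-tuples of pairs which contains
$(e_0,\ldots,e_{k-1})$, and that $F$ is a finite set of subsets of $\mu$.
Then there is a $(d_0,\ldots,d_{k-1})\in T\cap N$ such that no $d_i$ is split by
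an element of $F$.
\end{lem}

\begin{proof}
Regard a set of pairs as a graph on $\mu$.
Put $T_k=T$.
For $i<k$, let $T_i$ be the set of $i$-tuples $\bar d$ of pairs for which the
graph
$$G(\bar d)=\{d:\bar d^\frown d\in T_{i+1}\}$$
has infinite chromatic number.
Each $T_i$ is in $N$.

By downward induction on $i$, the tuple $\bar e=(e_0,\ldots,e_{i-1})$ is in
$T_i$.
Indeed, $G(\bar e)$ belongs to $P(e_i)$ and has $e_i$ as an edge.
If its chromatic number were finite, then $P(e_i)$ would contain a proper
coloring of it with finitely many colors, and one of the color classes would
split $e_i$.

Thus the empty tuple is in $T_0$.
Suppose that $i<k$ and that $\bar d\in T_i\cap N$ has been chosen.
By Fact \ref{dBE} and elementarity, $N$ contains a finite subgraph of
$G(\bar d)$ with chromatic number greater than $2^{|F|}$.
The sets in $F$ partition $\mu$ into at most $2^{|F|}$ pieces, so some edge
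$d_i$ of this subgraph lies inside one piece.
Then $d_i$ is not split by any element of $F$, and
$\bar d^\frown d_i\in T_{i+1}\cap N$.
\end{proof}

From now on $\theta$ is a sufficiently large regular cardinal.
If $M\prec H(\theta)$ is countable and contains $\Qbb(\mu)$, then it contains
$\mu$ and $H$, and $M\cap H$ is a model.

\begin{lem}\label{amalgam}
Let $M\prec H(\theta)$ be countable with $\Qbb(\mu)\in M$, and put $N=M\cap H$.
Suppose that $q$ is a condition, $e\in E_q$, and $P^*(e)=N$ for some
$P^*\in\Ccal_q$.
Let $D\in M$ be a set of conditions which is closed under extension and contains
$q$.
Then there are $r\in D\cap N$ and $t\leq q$ such that
$$t\leq\Psi_{N,P(e)}(r)\quad\text{for every }P\in\Ccal_q.$$
In particular $t\leq r$.
\end{lem}

\begin{proof}
Put $E^-=E_q\cap N$, and list $E^+=E_q\setminus N$ in its order as
$e=e_0,\ldots,e_{k-1}$.
For $P\in\Ccal_q$ we have $P\rest E^-\in P(e)$, so we may define
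$$P^-=\Psi_{P(e),N}(P\rest E^-).$$
Then $q^-=(E^-,\{P^-:P\in\Ccal_q\},F_q\cap N)$ is a condition in $N$.

Let $q'$ be obtained from $q$ by adding the chains $P^-\cup(P^*\rest E^+)$ for
$P\in\Ccal_q$.
Then $q'$ is a condition extending $q$, so $q'\in D$.
Also $q'\leq q^-$, because the elements of $E^+$ are $N$-unsplit.
Let $T$ be the set of all $(d_0,\ldots,d_{k-1})$ for which some $r\in D$
satisfies
$$r\leq q^-\quad\text{and}\quad E_r=E^-\cup\{d_0,\ldots,d_{k-1}\}.$$
Then $T\in M\cap H=N$, and $q'$ witnesses that $(e_0,\ldots,e_{k-1})\in T$.
Apply Lemma \ref{reflect} to $P^*\rest E^+$, $T$, and $F_q$.
By elementarity there is an $r\in D\cap N$ such that $r\leq q^-$ and no element
of $F_q$ splits an element of $E_r\setminus E^-$.

Define $t$ by
\begin{align*}
E_t&=E_r\cup E^+,\\
\Ccal_t&=\{\Psi_{N,P(e)}(R)\cup(P\rest E^+):R\in\Ccal_r,\ P\in\Ccal_q\},\\
F_t&=F_q\cup\bigcup_{P\in\Ccal_q}\Psi_{N,P(e)}(F_r).
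\end{align*}
Each element of $\Ccal_t$ is a chain, since $\Psi_{N,P(e)}(R)$ is a chain over
$E_r$ which belongs to $P(e)$.
The values of these chains at any one pair are twins.
So $t$ is a condition.

To see that $t\leq q$, let $P\in\Ccal_q$ and choose $R\in\Ccal_r$ extending
$P^-$.
Then $\Psi_{N,P(e)}(R)\cup(P\rest E^+)$ extends $P$.
Moreover $E_t\setminus E_q=E_r\setminus E^-$, and no element of this set is
split by an element of $F_q$.

Finally fix $P\in\Ccal_q$ and consider $\Psi_{N,P(e)}(r)$.
Its set of pairs is $E_r$, its chains are restrictions of chains of $t$, and its
third coordinate is contained in both $F_t$ and $P(e)$.
The elements of $E_t\setminus E_r=E^+$ are $P(e)$-unsplit.
Hence $t\leq\Psi_{N,P(e)}(r)$.
\end{proof}

The following theorem contains Theorem \ref{pairs_intro}.

\begin{thm}\label{Q_thm}
$\Qbb(\mu)$ is proper.
If $G$ is generic for it and $E=\bigcup_{p\in G}E_p$, then:
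\begin{enumerate}
\item $|E|=|\mu|=\aleph_1$ in $V[G]$;
\item each subset of $\mu$ in $V$ splits only finitely many elements of $E$;
\item $V[G]$ contains a real which is not in $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ and $N$ be as in Lemma \ref{amalgam} and let $p\in M$ be a condition.
The model $N$ occurs on a chain of every extension of $p\oplus(N,N)$.
If $D\in M$ is dense and open, then by that lemma each extension of
$p\oplus(N,N)$ which lies in $D$ is compatible with an element of $D\cap M$.
So $p\oplus(N,N)$ is generic over $M$, and the forcing is proper.

For $e\in E$, the countable set $K_e=P(e)\cap\mu$ is the same for all chains $P$
of conditions in $G$ which are defined at $e$.
Distinct pairs give distinct ordinals $K_e\cap\omega_1$, so $|E|\leq\aleph_1$.
The extensions $p\oplus(N,N)$ show, by density, that the sets $K_e$ cover $\mu$.
Since $\omega_1$ is preserved, (1) follows.

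Any $S\subseteq\mu$ can be added to the third coordinate of any condition.
If $p\in G$ and $S\in F_p$, then $S$ splits no element of $E\setminus E_p$.
This gives (2).

The elements of $E$ are pairwise disjoint: if $d$ precedes $e$, then
$d\subseteq K_e$ and $e\cap K_e=\emptyset$.
Let $E_0\subseteq E$ be countably infinite.
It is not in $V$, since $\{\min e:e\in E_0\}$ splits all of its elements.
By properness it is contained in a set which is countable in $V$, and (3)
follows.
\end{proof}

The connection with topology is as follows.

\begin{lem}\label{kill}
Let $X$ be a set, $\epsilon>0$, and $f_\zeta:X\to[0,1]$ $(\zeta<\mu)$.
Suppose that for every pair $e=\{\zeta,\zeta'\}$ we are given a point $x_e$ of
$$O_e=\{x\in X:|f_\zeta(x)-f_{\zeta'}(x)|>\epsilon\}.$$
Then $\Qbb(\mu)$ forces that there are pairs $e_\xi$ $(\xi<\omega_1)$ such that
$x_{e_\eta}\in O_{e_\xi}$ iff $\xi=\eta$.
\end{lem}

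\begin{proof}
If $x\in O_e$, then $e$ is split by one of the finitely many sets
$\{\zeta:f_\zeta(x)\leq m\epsilon\}$, where $m$ is an integer and
$0\leq m\leq1/\epsilon$.
These sets are in the ground model.
By Theorem \ref{Q_thm}(2), each $x\in X$ therefore lies in $O_e$ for only
finitely many $e\in E$.
Apply Fact \ref{free} to $\phi(e)=\{d\in E:x_e\in O_d\}$.
\end{proof}

In any topology which makes the $f_\zeta$ continuous, the sets $O_e$ are open,
and so the points $x_{e_\xi}$ form an uncountable discrete subspace.

\begin{proof}[Proof of Theorem \ref{weight}(3)]
Suppose that $X$ is hereditarily Lindel\"of and has weight greater than $\cont$.
Put $\mu=\cont^+$.
By Fact \ref{separated} there are continuous functions $f_\zeta$ and points
$x_e$ which satisfy the hypothesis of Lemma \ref{kill}.
Let $\dot e_\xi$ be names for the pairs which that lemma provides.
By $\PFA$ there is a filter on $\Qbb(\mu)$ which decides each $\dot e_\xi$, say
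as $e_\xi$.
Any two of these decisions are made by a single condition, so
$x_{e_\eta}\in O_{e_\xi}$ iff $\xi=\eta$.
Thus $X$ has an uncountable discrete subspace, a contradiction.
\end{proof}

\section{A model with a small basis}
\label{model_section}

The plan is to make $2^{\aleph_1}$ large and then to iterate the forcings
$\Qbb(\mu)$.
Each of them has cardinality at least $2^{\aleph_1}$, so something is needed to
keep the continuum small.
As in the work of Eisworth, Nyikos, and Shelah on S spaces \cite{ENS}, the tool
is Shelah's properness isomorphism condition.

\begin{defn}\cite[VIII.2.1]{Shelah}
Let $\kappa$ be regular.
A forcing $\Qbb$ has the \emph{$\kappa$-p.i.c.} if the following holds for all
sufficiently large $\theta$.
Suppose that $i<j<\kappa$ and that $M_i,M_j\prec H(\theta)$ are countable and
contain $\kappa$ and $\Qbb$, with
$$i\in M_i,\qquad j\in M_j,\qquad M_i\cap\kappa\subseteq j,\qquad
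M_i\cap i=M_j\cap j.$$
Suppose also that $h:M_i\to M_j$ is an isomorphism which is the identity on
$M_i\cap M_j$ and sends $i$ to $j$.
Then for every $p\in\Qbb\cap M_i$ there is an $(M_i,\Qbb)$-generic
$q\leq p,h(p)$ which forces that $r\in\dot G$ iff $h(r)\in\dot G$, for all
$r\in\Qbb\cap M_i$.
\end{defn}

\begin{fact}\cite[VIII.2.3 and VIII.2.4]{Shelah}\label{pic_fact}
Let $\kappa$ be regular with $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$.
Let $\Pbb$ be a countable support iteration of length $\gamma\leq\kappa$ whose
iterands are forced to be proper and to have the $\kappa$-p.i.c.
Then $\Pbb$ is proper and has the $\kappa$-chain condition.
If $\gamma<\kappa$, then $\Pbb$ has the $\kappa$-p.i.c. and forces
$\cont<\kappa$.\footnote{The last assertion follows from the $\kappa$-p.i.c.
Given $p$ and names $\dot x_i$ $(i<\kappa)$ for reals, the usual pressing down
and $\Delta$-system argument gives $M_i$, $M_j$, and $h$ as in the definition
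with $p\in M_i$ and $h(\dot x_i)=\dot x_j$. The resulting $q\leq p$ forces
$\dot x_i=\dot x_j$.}
\end{fact}

\begin{lem}\label{pic_lem}
If $\cont<\mu<\kappa$ and $\kappa$ is regular, then $\Qbb(\mu)$ has the
$\kappa$-p.i.c.
\end{lem}

\begin{proof}
Let $M_i$, $M_j$, $h$, and $p$ be as in the definition.
Both $\mu$ and $H=H(\mu^+)$ are in $M_i\cap M_j$, so $h$ fixes them.
Since $\mu\in M_i\cap\kappa\subseteq j$, we have $\mu\in M_j\cap j=M_i\cap i$.
Thus $\mu<i$, and $M_i\cap\mu=M_j\cap\mu$.
It follows that $N=M_i\cap H$ and $N'=M_j\cap H$ are twins and that
$h\rest N=\Psi_{N,N'}$.

Put $q=p\oplus(N,N')$, and let $e$ be its last pair.
Then $q\leq p,h(p)$, and $q$ is generic over $M_i$ by Lemma \ref{amalgam}.
Suppose that $r_0\in M_i$ is a condition and that $q'\leq q,r_0$.
Some chain of $q'$ takes the value $N$ at $e$, and some chain takes the value
$N'$ there.
Apply Lemma \ref{amalgam} to $M_i$, $q'$, and $D=\{r:r\leq r_0\}$.
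We obtain $r\leq r_0$ in $N$ and $t\leq q'$ with
$$t\leq\Psi_{N,N'}(r)=h(r)\leq h(r_0).$$
Hence $q$ forces that $r_0\in\dot G$ implies $h(r_0)\in\dot G$.
The same argument with $M_j$ and $h^{-1}$ gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Begin with a model of the Generalized Continuum Hypothesis in which $\kappa$ is
inaccessible, and put $\lambda=\kappa^+$.
Add $\lambda$ Cohen subsets of $\omega_1$ with countable conditions, and call
the resulting model $V$.
This preserves cardinals and cofinalities and adds no countable sequences of
ordinals.
So in $V$ we have $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$, and
$2^{\aleph_1}=\lambda^\kappa=\lambda$.

Working in $V$, define for $\alpha<\kappa$
$$\mu_\alpha=\Big(\big(\aleph_1+|\alpha|+\sup_{\beta<\alpha}\mu_\beta\big)^{\aleph_0}\Big)^+.$$
These are regular cardinals which increase to $\kappa$.
They satisfy $\alpha<\mu_\alpha$, and $\nu^{\aleph_0}<\mu_\alpha$ for all
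$\nu<\mu_\alpha$.
Let $\langle\Pbb_\alpha:\alpha\leq\kappa\rangle$ be the countable support
iteration whose $\alpha$th iterand is $\Qbb(\mu_\alpha)$, as computed in the
extension by $\Pbb_\alpha$.

For this to make sense we check, by induction on $\alpha<\kappa$, that
$\Pbb_\alpha$ has the $\mu_\alpha$-chain condition and forces
$\cont<\mu_\alpha$.
If $\beta<\alpha$, then $\mu_\alpha$ is still regular after forcing with
$\Pbb_\beta$, so the $\beta$th iterand has the $\mu_\alpha$-p.i.c. by Lemma
\ref{pic_lem}.
Now Fact \ref{pic_fact} applies with $\mu_\alpha$ in place of $\kappa$.
In the same way, $\Pbb_\kappa$ is proper and has the $\kappa$-chain condition.

Each $\Pbb_\alpha$ $(\alpha\leq\kappa)$ has a dense subset of cardinality at
most $\lambda$.
Indeed, suppose that this holds for some $\alpha<\kappa$.
The chain condition and $\lambda^\kappa=\lambda$ show that $\Pbb_\alpha$ forces
$|\Qbb(\mu_\alpha)|\leq2^{\mu_\alpha}\leq\lambda$.
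They also show that $\lambda$ names suffice to represent all elements of this
iterand.
Limit stages are handled by $\lambda^{\aleph_0}=\lambda$.

Let $G$ be $\Pbb_\kappa$-generic over $V$, and write $G_\alpha$ for
$G\cap\Pbb_\alpha$.
By Theorem \ref{Q_thm}(1), each $\mu_\alpha$ has cardinality $\aleph_1$ in
$V[G]$.
So $\kappa=\aleph_2$ and $\lambda=\aleph_3$ there.
Counting names gives $2^{\aleph_2}\leq\lambda$, while $2^{\aleph_1}\geq\lambda$
is inherited from $V$.
Since $\Pbb_\kappa$ is a direct limit with the $\kappa$-chain condition, every
subset of $\omega_1$ in $V[G]$ lies in some $V[G_\alpha]$ with $\alpha<\kappa$.
The same is then true of every function $\omega_1\to[0,1]$.
Each $V[G_\alpha]$ has fewer than $\kappa$ reals, and each step adds a new one
by Theorem \ref{Q_thm}(3).
Hence $\cont=\kappa$.
This proves (1).

For (2), suppose that in $V[G]$ some hereditarily Lindel\"of topology on
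$\omega_1$ has weight greater than $\cont$.
Let $\epsilon$ and $f_\zeta$ $(\zeta<\lambda)$ be given by Fact \ref{separated},
and fix a name in $V$ for the sequence of these functions.
Let $Z_\alpha$ be the set of $\zeta<\lambda$ for which there are
$p\in G_\alpha$ and a $\Pbb_\alpha$-name $\sigma$ with
$$p\Vdash_{\Pbb_\kappa}\dot f_\zeta=\sigma.$$
Both $Z_\alpha$ and $\langle f_\zeta:\zeta\in Z_\alpha\rangle$ are definable
from $G_\alpha$ and parameters in $V$, so they belong to $V[G_\alpha]$.
Every $\zeta<\lambda$ is in some $Z_\alpha$, since $f_\zeta$ appears at an
intermediate stage and conditions have bounded support.
As $\lambda>\kappa$ is regular, some $Z_\alpha$ has order type $\lambda$.
Working in $V[G_\alpha]$, apply Lemma \ref{kill} to the functions indexed by the
first $\mu_\alpha$ elements of $Z_\alpha$.
The sequence of points obtained in $V[G_{\alpha+1}]$ is an uncountable discrete
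subspace for the given topology, a contradiction.

For (3), work in $V[G]$.
I claim that every space $X$ of cardinality $\aleph_1$ has an uncountable
subspace of weight at most $\aleph_2$.
This is clear if $X$ has an uncountable separable subspace, and it follows from
(2) if $X$ is hereditarily Lindel\"of.
In the remaining case, countable subsets of $X$ have countable closure and $X$
contains a right separated sequence of length $\omega_1$.
Choose an uncountable subsequence in which no point is in the closure of its
predecessors.
This subsequence is discrete, so it has weight $\aleph_1$.

It follows that the regular Hausdorff topologies on $\omega_1$ of weight at most
$\aleph_2$ form a basis.
There are at most $(2^{\aleph_1})^{\aleph_2}=\aleph_3$ of them.
By Theorem \ref{main}, $\bas=\aleph_3$, whereas
$2^{2^{\aleph_1}}=2^{\aleph_3}>\aleph_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Qspace}]
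Suppose that $X$ is a Lindel\"of Q-space.
Its open sets are $F_\sigma$, so it is hereditarily Lindel\"of.
It is uncountable because it is not $\sigma$-discrete.
A subspace $Y$ of cardinality $\aleph_1$ has a base of size at most $\cont$ by
Theorem \ref{model}(2), and each of its open sets is a countable union of basic
ones.
Hence $Y$ has at most $\cont$ subsets which are $G_\delta$.
But all $2^{\aleph_1}$ of its subsets are $G_\delta$, and $2^{\aleph_1}>\cont$.
\end{proof}

By Theorem \ref{extremes}, any model of $\bas<2^{2^{\aleph_1}}$ satisfies
$\aleph_1<\cont<2^{\aleph_1}$.
So the values of $\cont$ and $2^{\aleph_1}$ in Theorem \ref{model} are the least
possible.
The inaccessible cardinal enters because every step of the iteration collapses a
cardinal above the current continuum.
I do not know whether it is needed.

\begin{question}
Is $\bas<2^{2^{\aleph_1}}$ consistent relative to $\ZFC$ alone?
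\end{question}

\begin{thebibliography}{99}

\bibitem{DowJuhasz}
A. Dow and I. Juh\'asz,
\emph{All spaces of countable spread can be small},
arXiv:2512.23544.

\bibitem{ENS}
T. Eisworth, P. Nyikos, and S. Shelah,
\emph{Gently killing S-spaces},
Israel J. Math. 136 (2003), 189--220.

\bibitem{Fedorchuk}
V. V. Fedorchuk,
\emph{On the cardinality of hereditarily separable compact Hausdorff spaces},
Soviet Math. Dokl. 16 (1975), 651--655.

\bibitem{cosmicity}
G. Gruenhage,
\emph{Cosmicity of cometrizable spaces},
Trans. Amer. Math. Soc. 313 (1989), 301--315.

\bibitem{Gruenhage_problems}
G. Gruenhage,
\emph{Perfectly normal compacta, cosmic spaces, and some partition problems},
Open Problems in Topology, North-Holland, 1990, 85--95.

\bibitem{HJ_weight}
A. Hajnal and I. Juh\'asz,
\emph{A consistency result concerning hereditarily $\alpha$-Lindel\"of spaces},
Acta Math. Acad. Sci. Hungar. 24 (1973), 307--312.

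\bibitem{HJ_CH}
A. Hajnal and I. Juh\'asz,
\emph{On hereditarily $\alpha$-Lindel\"of and $\alpha$-separable spaces, II},
Fund. Math. 81 (1974), 147--158.

\bibitem{IvanyosSzekely}
J. B. Ivanyos and \'A. Sz\'ekely,
\emph{New results about Q and $\Delta$-spaces},
arXiv:2607.01068.

\bibitem{JuhaszShelah}
I. Juh\'asz and S. Shelah,
\emph{How large can a hereditarily separable or hereditarily Lindel\"of space
be?},
Israel J. Math. 53 (1986), 355--364.

\bibitem{Kunen}
K. Kunen,
\emph{Strong S and L spaces under MA},
Set-Theoretic Topology, Academic Press, 1977, 265--268.

\bibitem{MemarpanahiSzeptycki}
P. Memarpanahi and P. Szeptycki,
\emph{Q-sets, $\Delta$-sets, and L-spaces},
arXiv:2501.08298.

\bibitem{Moore}
J. T. Moore,
\emph{A solution to the L space problem},
J. Amer. Math. Soc. 19 (2006), 717--736.
Preprint version:
\emph{A solution to the L space problem and related ZFC constructions},
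arXiv:math/0501524.

\bibitem{PengWu}
Y. Peng and L. Wu,
\emph{A Lindel\"of group with non-Lindel\"of square},
Adv. Math. 325 (2018), 215--242.

\bibitem{PengWu2}
Y. Peng and L. Wu,
\emph{L vector spaces and L fields},
arXiv:2208.07551.

\bibitem{Shelah}
S. Shelah,
\emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{directed_sets}
S. Todor\v{c}evi\'c,
\emph{Directed sets and cofinal types},
Trans. Amer. Math. Soc. 290 (1985), 711--723.

\bibitem{partitioning_ordinals}
S. Todor\v{c}evi\'c,
\emph{Partitioning pairs of countable ordinals},
Acta Math. 159 (1987), 261--294.

\bibitem{partition_problems}
S. Todor\v{c}evi\'c,
\emph{Partition Problems in Topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{basis_problems}
S. Todor\v{c}evi\'c,
\emph{Basis problems in combinatorial set theory},
Doc. Math., Extra Vol. ICM 1998, II, 43--52.

\end{thebibliography}

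\end{document}
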